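\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hm}{\mathcal{H}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\apmd}{\operatorname{ap\,md}}

\begin{document}

\title[Intrinsic minimal discs]{A short proof of the structure theorem for intrinsic minimal discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lytchak and Wenger proved that a minimal disc in a metric space with a quadratic isoperimetric inequality is intrinsically a geodesic disc obeying the same inequality. We give a short proof in the original generality. It rests on one oscillation estimate, valid up to the boundary, and on a comparison with polygons in a square grid. The argument needs no Riemann maps, no traces on irregular domains and no higher integrability.
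\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
By the Gauss equation, a smooth minimal surface inherits upper curvature bounds from its ambient manifold. Lytchak and Wenger \cite{LW18} found a counterpart of this fact in metric spaces, in which isoperimetric inequalities take the place of curvature bounds. Their theorem has become a basic tool in the study of such inequalities, see for instance \cite{SW}.

The difficulty is that the intrinsic metric is defined by all continuous curves, while Sobolev theory controls only almost all curves. A short curve may be wild in the parameter disc, it may touch the boundary, and all nearby regular curves may be much longer. In this note we show how to prove the theorem while cutting the parameter disc only along circles and polygons, apart from one replacement by a constant map.

\subsection{Setting and construction}
Let $D\subset\R^2$ be the open unit disc. We fix a definition of area $\mu$ in the sense of convex geometry and write $\Area$ for the parametrized $\mu$-area. The main example is the Hausdorff area $\mu=\hm^2$, and the reader may keep to this case. The following data are fixed throughout.

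\begin{itemize}
\item $X$ is a complete metric space with a \emph{$(C,l_0)$-isoperimetric inequality}: each Lipschitz curve $S^1\to X$ of length $l\le l_0$ is the trace of a map in $W^{1,2}(D,X)$ of area at most $Cl^2$.
\item $\Gamma\subset X$ is a rectifiable Jordan curve, and $\Lambda(\Gamma,X)$ consists of the maps in $W^{1,2}(D,X)$ whose trace parametrizes $\Gamma$ weakly monotonically.
\item $u$ is a \emph{minimal disc}: it has least area in $\Lambda(\Gamma,X)$, and least Reshetnyak energy among the maps of least area. As in \cite{LW18}, it is taken to be continuous on $\bar D$, see \cite[Theorem 1.4]{LW17}.
\end{itemize}

For $x,y\in\bar D$ set
\[
d_u(x,y)=\inf\{\ell(u\circ\gamma): \gamma \text{ is a curve in $\bar D$ from $x$ to $y$}\}.
\]
The \emph{intrinsic minimal disc} $Z$ is the metric space associated with this pseudo-distance, and $P\colon\bar D\to Z$ is the projection.

\subsection{The structure theorem}
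The first two statements together form the main theorem of \cite{LW18}, namely Theorems 1.1 and 1.2 there, in their version for general $\mu$. We write $\mu_Z$ for the $\mu$-measure on a countably $2$-rectifiable space $Z$.

\begin{thm}\label{thm:metric}
The function $d_u$ is finite and continuous. The space $Z$ is compact and geodesic, and $P$ is continuous. We have $u=\bar u\circ P$ for a $1$-Lipschitz map $\bar u\colon Z\to X$, and $\ell(P\circ\gamma)=\ell(u\circ\gamma)$ for all curves $\gamma$ in $\bar D$.
\end{thm}

\begin{thm}\label{thm:main}
The space $Z$ is homeomorphic to $\bar D$ and countably $2$-rectifiable, with $\hm^2(Z)<\infty$ and $\ell(\partial Z)=\ell(\Gamma)$. If $\Omega\subset Z$ is the domain enclosed by a Jordan curve of length $l\le l_0$, then
\[
\mu_Z(\Omega)\le C\cdot l^2 .
\]
\end{thm}

With a few more lines we also recover \cite[Theorem 1.4]{LW18}. The constant $q(\mu)\in[\frac12,1]$ below is the infimum, over all normed planes, of the ratio of $\mu$ to the inscribed Riemannian area. For example, $q(\hm^2)=\frac\pi4$.

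\begin{thm}\label{thm:P}
The map $P$ is a uniform limit of homeomorphisms $\bar D\to Z$ and belongs to $\Lambda(\partial Z,Z)$. For all Borel sets $V\subset D$ we have
\[
\mu_Z(P(V))=\Area(P|_V)=\Area(u|_V).
\]
On $D$, the map $P$ is locally H\"older with exponent $q(\mu)/(4\pi C)$, and it is in $W^{1,p}_{\rm loc}$ for some $p=p(C)>2$.
\end{thm}

\subsection{Comparison with earlier work}
We know of no proof in this generality other than that of \cite{LW18}. The later papers \cite{CS20,SW} adapt it to related situations, while the different approach of \cite{PS19}, used recently in \cite{LS26}, needs an upper curvature bound on $X$.

The original proof first bounds the area of $u$ on arbitrary Jordan subdomains. This takes a notion of equal traces on irregular domains, the theorems of Riemann and Carath\'eodory, and a filling theorem for badly parametrized curves \cite[Section 4 and Proposition 5.1]{LW18}. Continuity of $d_u$ is deduced from this bound, interior H\"older estimates and another conformal change. Lusin's property (N) comes from higher integrability. Finally, Jordan curves in $Z$ are approximated by images of Jordan curves in $\bar D$, using the homotopy properties of cell-like maps and a curve cutting lemma.

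We replace these steps by two arguments.
\begin{enumerate}
\item Morrey's differential inequality on round discs can be integrated directly to a bound for the Riesz potential of the gradient. Averaging over straight segments then bounds $d_u$ up to the boundary (Proposition \ref{prop:osc}). This gives both Theorem \ref{thm:metric} and property (N).
\item We join a Jordan curve in $Z$ to the image of a grid polygon by a ring of quadrilaterals, built from geodesics of $Z$. The polygon may have a very long image. However, the same bound on $d_u$ shows that the squared perimeters of the quadrilaterals have a small sum. This gives the isoperimetric inequality.
\end{enumerate}

Several ideas are borrowed. The differential inequality is due to Morrey \cite{Mor48}, and its metric version to \cite[Section 8]{LW17}, where intrinsic estimates in the interior also appear. Deriving (N) from an oscillation bound is classical, cf.\ \cite{MM95}. A collar of small cells is used along $S^1$ in \cite[Lemma 4.8]{LW18}, and this is the closest precursor of (2). Restricting a Sobolev map to a generic grid is a standard device. The topological step is not new: it combines the use of Moore's theorem in \cite[Corollary 7.12]{LW18}, the ``no bubbles'' argument of \cite[Section 3]{PS19}, and Youngs' theorem, applied as in \cite[Proposition 2.9]{LW20}.

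No result of \cite{LW18} is used. Beyond the setting above, the proofs of Theorems \ref{thm:metric} and \ref{thm:main} quote only the quasiconformality of $u$, basic facts on Sobolev maps and classical plane topology.

\subsection{Structure of the paper}
Section \ref{sec:prelim} states the results we quote. In Section \ref{sec:metric} we prove the oscillation estimate and derive the metric and analytic properties of $Z$. Section \ref{sec:top} treats the topology and the isoperimetric inequality. Section \ref{sec:end} assembles the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sobolev maps}
A definition of area assigns a Jacobian $\J(s)$ to each seminorm $s$ on $\R^2$. It is monotone in $s$, vanishes if $s$ is degenerate, and equals $t^2$ if $s$ is $t$ times the Euclidean norm. On countably $2$-rectifiable spaces the measure induced by $\mu$ is comparable to $\hm^2$, see \cite{Iva08}.

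Let $W\subset\R^2$ be a bounded domain, $Y$ a complete metric space and $w\in W^{1,2}(W,Y)$. We use the following standard facts, see \cite{HKST15} and \cite[Sections 3 and 4]{LW17}.

\smallskip
(S1) The approximate metric differential $\apmd w_x$ exists for almost all $x$. The function $g_w(x)=\max_{|\xi|=1}\apmd w_x(\xi)$ is in $L^2$ and is the minimal weak upper gradient of $w$. For Borel sets $V$ one defines $\Area(w|_V)=\int_V\J(\apmd w_x)\,dx$. This number depends only on $w|_V$ and is invariant under biLipschitz changes of variables.

\smallskip
(S2) If $w$ is continuous, then for almost every unit speed curve $\gamma$, in the sense of $2$-modulus, and for all its subcurves,
\[
\ell(w\circ\gamma)=\int\apmd w_{\gamma(t)}(\dot\gamma(t))\,dt\le\int_\gamma g_w ,
\]
see \cite[Proposition 4.10]{LW17}. By Fubini's theorem, this applies to almost all members of a family of parallel segments, of concentric circles, or of radial segments in an annulus. Along almost all of these, $w$ is of class $W^{1,2}$. Conversely, a bounded continuous map with a weak upper gradient in $L^2$ is in $W^{1,2}$.

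\smallskip
(S3) Sobolev maps on two adjacent Lipschitz domains, with equal traces on the common boundary, combine to a Sobolev map. The trace of a Sobolev map which is continuous up to the boundary is its restriction to the boundary. See \cite[Section 1.12]{KS93}.

\smallskip
(S4) Suppose that $w$ is continuous and has Lusin's property (N), that is, it sends null sets to $\hm^2$-null sets. Then $w(W)$ is countably $2$-rectifiable, and for Borel sets $V\subset W$
\[
\Area(w|_V)=\int_{w(W)}\#\big(V\cap w^{-1}(y)\big)\,d\mu(y).
\]
This follows from the area formula for Lipschitz maps \cite{Kir94,Iva08}, since $W$ is covered up to a null set by countably many compact sets on which $w$ is Lipschitz.

\subsection{Plane topology}
A continuous surjection between compact metric spaces is \emph{monotone} if its fibers are connected. Preimages of connected sets are then connected. Besides the Jordan--Schoenflies theorem we use two classical results.

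\begin{thm}[Moore \cite{Moo25}]\label{thm:moore}
Consider a closed equivalence relation on $S^2$ such that each class is connected and has non-empty, connected complement. Then the quotient space is homeomorphic to $S^2$.
\end{thm}

\begin{thm}[Youngs \cite{You48}]\label{thm:youngs}
Every monotone map of $\bar D$ onto $\bar D$ is a uniform limit of homeomorphisms.
\end{thm}

\subsection{Fillings}
The following observation is \cite[Lemma 8.5]{LW17}. We include its proof.

\begin{lem}\label{lem:fill}
Let $W$ be a Lipschitz domain with $\bar W$ biLipschitz to $\bar D$. Every curve $c\in W^{1,2}(\partial W,X)$ of length $l\le l_0$ is the trace of a map in $W^{1,2}(W,X)$ of area at most $Cl^2$.
\end{lem}

\begin{proof}
We may assume $W=D$ and $l>0$. Write $c(e^{i\theta})=c_0(s(\theta))$, where $c_0\colon\R\to X$ is the $l$-periodic arclength parametrization and $s\in W^{1,2}_{\rm loc}(\R)$ satisfies $s(\theta+2\pi)=s(\theta)+l$. The Sobolev annulus
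\[
(e^{i\theta},t)\mapsto c_0\big(t\,s(\theta)+(1-t)\,l\theta/2\pi\big),\qquad 0\le t\le1,
\]
joins a Lipschitz curve of length $l$ to $c$. It has zero area, since it factors locally through a real function. Attach it to a filling of the Lipschitz curve.
\end{proof}

\subsection{Minimal discs}
Let $g=g_u$, extended by zero outside $D$. We use two finite Borel measures without atoms on $\R^2$. The first is the energy $E(V)=\int_Vg^2$. The second is the length measure $\lambda$ of $u|_{S^1}$. It is concentrated on $S^1$, assigns to an arc the length of $u$ along that arc, and has total mass $\ell(\Gamma)$.

Precomposing $u$ with a biLipschitz homeomorphism of $D$ gives another area minimizer, so it cannot decrease the energy. By \cite[Theorem 1.2]{LW17}, any map with this property is $\sqrt2$-quasiconformal: at almost every $x$ we have $\apmd u_x(\xi)\ge g(x)/\sqrt2$ for all unit vectors $\xi$. Hence
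\begin{equation}\label{eq:qc}
E(V)\le2\Area(u|_V)\qquad\text{for all Borel sets }V\subset D.
\end{equation}
Let $W$ be a round disc or a polygonal Jordan domain with $\bar W\subset D$. By (S3) and the minimality of $u$,
\begin{equation}\label{eq:min}
\Area(u|_W)\le\Area(w)\quad\text{if $w\in W^{1,2}(W,X)$ has trace $u|_{\partial W}$.}
\end{equation}

\section{Metric and analytic properties}\label{sec:metric}

\subsection{The oscillation estimate}
For $x\in D$ and $R>0$ set
\[
I(x,R)=\int_{B(x,R)}\frac{g(y)}{|y-x|}\,dy .
\]

\begin{lem}\label{lem:pot}
There is a constant $M=M(C,l_0,E(D))$ such that
\[
I(x,R)\le M\sqrt{E(B(x,R))}\qquad\text{whenever }0<R\le2(1-|x|).
\]
\end{lem}

\begin{proof}
Assume first that $R\le1-|x|$. For $r\le R$ put $e(r)=E(B(x,r))$ and $L(r)=\int_{\partial B(x,r)}g$. For almost all $r$, the restriction of $u$ to $\partial B(x,r)$ is a $W^{1,2}$-curve of length at most $L(r)$, and the Cauchy--Schwarz inequality gives
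\begin{equation}\label{eq:cs}
L(r)^2\le2\pi r\,e'(r).
\end{equation}
If $L(r)\le l_0$, then $e(r)\le2CL(r)^2$ by \eqref{eq:qc}, \eqref{eq:min} and Lemma \ref{lem:fill}. Otherwise $e(r)\le E(D)\,l_0^{-2}L(r)^2$. Thus $\sqrt e\le\kappa L$ almost everywhere, where $\kappa^2=\max\{2C,E(D)\,l_0^{-2}\}$. Multiplying by $L$ and using \eqref{eq:cs}, we get $L\sqrt e\le2\pi\kappa\,re'$. Therefore
\[
\frac{L(r)}r\le4\pi\kappa\,\big(\sqrt e\,\big)'(r)
\]
almost everywhere on $\{e>0\}$. On $\{e=0\}$ the function $L$ vanishes almost everywhere. As $\sqrt e$ is non-decreasing,
\[
I(x,R)=\int_0^R\frac{L(r)}r\,dr\le4\pi\kappa\sqrt{e(R)}.
\]

In the general case, apply this bound to $I(x,R/2)$. The rest of the integral is at most $\frac2R\int_{B(x,R)}g\le2\sqrt{\pi E(B(x,R))}$.
\end{proof}

\begin{prop}\label{prop:osc}
Let $x,y\in\bar D$ with $|x-y|\le r$, and let $B$ be the closed ball of radius $5r$ around $x$. Then
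\[
d_u(x,y)\le2M\sqrt{E(B)}+\lambda(B).
\]
\end{prop}

\begin{proof}
For $p\in D$, $R>0$ and $\xi\in S^1$, consider the segment $[p,p+R\xi]\cap\bar D$. For almost all $\xi$, the length of $u$ along it is at most $\int_0^Rg(p+t\xi)\,dt$. Indeed, (S2) applies to its compact subsegments in $D\setminus\{p\}$, and $u$ is continuous at its ends. The integral of this bound over all $\xi\in S^1$ is $I(p,R)$.

Suppose that $x\neq y$ and that both points have distance at least $r$ from $S^1$. For $0<\theta<\pi/3$ consider the isosceles triangle with base $[x,y]$ and base angles $\theta$, on a fixed side of $[x,y]$. Its two legs are shorter than $r$ and form a path in $D$ from $x$ to $y$. Integrating over $\theta$ and using Lemma \ref{lem:pot}, we obtain
\[
\tfrac\pi3\,d_u(x,y)\le I(x,r)+I(y,r)\le2M\sqrt{E(B)}.
\]

In the remaining case both points have distance less than $2r$ from $S^1$. Let $p$ be one of them and suppose that $\delta=1-|p|$ is positive. A ray from $p$ reaches $S^1$ within distance $2\delta$ if it makes an angle less than $\pi/3$ with a shortest segment from $p$ to $S^1$. Since $B(p,2\delta)\subset B$, integration over these rays yields a point $p'\in S^1\cap B$ with
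\[
d_u(p,p')\le I(p,2\delta)\le M\sqrt{E(B)}.
\]
If $\delta=0$, take $p'=p$. Finally, $S^1\cap B$ is connected, so $d_u(x',y')\le\lambda(B)$.
\end{proof}

\subsection{The space $Z$}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
The finite measures $E$ and $\lambda$ have no atoms, so they are uniformly small on small balls. By Proposition \ref{prop:osc} and the triangle inequality, $d_u$ is finite and continuous. Hence $P$ is continuous and $Z$ is compact. The inequality $d(u(x),u(y))\le d_u(x,y)$ provides $\bar u$ and shows $\ell(u\circ\gamma)\le\ell(P\circ\gamma)$. The opposite inequality follows by applying the definition of $d_u$ to the subarcs of $\gamma$. Thus $Z$ is a compact length space, and so it is geodesic.
\end{proof}

\begin{lem}\label{lem:mono}
The map $P$ is monotone. Its restriction to $S^1$ is a weakly monotone parametrization of a Jordan curve $\Gamma'\subset Z$ of length $\ell(\Gamma)$.
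\end{lem}

\begin{proof}
For $x\in\bar D$ the sets $\{y:d_u(x,y)<1/k\}$ are path connected, by the definition of $d_u$. The fiber through $x$ is the nested intersection of their compact closures, hence it is connected.

The fibers of $u|_{S^1}$ are arcs or points, so $P$ is constant on each of them. Therefore $\bar u$ maps $\Gamma'=P(S^1)$ bijectively, and thus homeomorphically, onto $\Gamma$. It follows that $P|_{S^1}$ is weakly monotone and $\ell(\Gamma')=\ell(P|_{S^1})=\ell(u|_{S^1})=\ell(\Gamma)$.
\end{proof}

\subsection{Area}

\begin{prop}\label{prop:area}
The map $P$ is in $W^{1,2}(D,Z)$, and $\apmd P=\apmd u$ almost everywhere. The space $Z$ is countably $2$-rectifiable, $\hm^2(Z)$ is finite, and
\begin{equation}\label{eq:area}
\mu_Z(P(V))=\Area(P|_V)=\Area(u|_V)
\end{equation}
for all Borel sets $V\subset D$.
\end{prop}

\begin{proof}
The maps $P$ and $u$ give the same length to every curve. Hence $g$ is a weak upper gradient of $P$, and $P\in W^{1,2}(D,Z)$. Applying (S2) to segments with a fixed direction $\xi$ and differentiating, we find $\apmd P_x(\xi)=\apmd u_x(\xi)$ for almost all $x$. A countable dense set of directions gives the equality of the seminorms.

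To prove property (N), let $S\subset D$ be a null set and let $U$ be open with $S\subset U\subset D$. Take a Whitney covering of $U$ by balls $B_j$, such that the closed balls $5\bar B_j$ lie in $U$ and cover each point at most $N$ times, with $N$ universal. These balls miss $S^1$, so Proposition \ref{prop:osc} gives
\[
\sum_j\big(\diam P(B_j)\big)^2\le16M^2\sum_jE(5\bar B_j)\le16M^2N\cdot E(U).
\]
Since $E(U)$ can be made arbitrarily small, $\hm^2(P(S))=0$.

Thus (S4) applies to $P$. As $\hm^2(\Gamma')=0$, the space $Z=P(D)\cup\Gamma'$ is countably $2$-rectifiable. The fiber over a point of $Z\setminus\Gamma'$ is a connected subset of $D$, so it is a single point or infinite. Since $\Area(P)$ is finite, (S4) shows that almost every fiber is a single point. Now (S4) reduces to \eqref{eq:area}, and $V=D$ gives $\hm^2(Z)<\infty$.
\end{proof}

\section{Topology and the isoperimetric inequality}\label{sec:top}

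\subsection{Topology}

\begin{prop}\label{prop:disc}
The space $Z$ is homeomorphic to $\bar D$, with boundary circle $\Gamma'$. The map $P$ is a uniform limit of homeomorphisms.
\end{prop}

\begin{proof}
View $\bar D$ as a subset of $S^2$. We claim that each fiber $F$ of $P$ has connected complement in $S^2$. Otherwise some component $O$ of $S^2\setminus F$ misses the connected set $S^2\setminus\bar D$. Being open, $O$ lies in $D$. On $\partial O\subset F$ the map $u$ has a constant value $p$.

Define a continuous map $w\colon\bar D\to X$ by $w=p$ on $O$ and $w=u$ elsewhere. A curve $\gamma$ with exactly one endpoint in $O$ must meet $\partial O$. Hence, for every curve $\gamma$, the distance between the endpoints of $w\circ\gamma$ is at most $\ell(u\circ\gamma)$. So $g$ is a weak upper gradient of $w$, and $w\in\Lambda(\Gamma,X)$. Since $\Area(w)=\Area(u)-\Area(u|_O)$, minimality and \eqref{eq:qc} give $E(O)=0$. Then $u$ is constant on the domain $O$, and therefore $P$ is constant on $\bar O$. This forces $O\subset F$, a contradiction which proves the claim.

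Let $\Sigma$ arise from $S^2$ by collapsing each fiber of $P$ to a point. By Lemma \ref{lem:mono}, the claim and Theorem \ref{thm:moore}, $\Sigma$ is a sphere. It contains $Z$ as the image of $\bar D$. The set $\Sigma\setminus Z$ is open and connected. It is also closed in $\Sigma\setminus\Gamma'$, because its union with $\Gamma'$ is the image of the compact set $S^2\setminus D$. Thus it is one of the two components of $\Sigma\setminus\Gamma'$. By the Schoenflies theorem, $Z$ is a closed disc bounded by $\Gamma'$. The last statement is now Theorem \ref{thm:youngs}.
\end{proof}

\subsection{Polygons}
Indices in this subsection are cyclic. The first lemma compares a polygon in $D$ with a nearby chain of points in $Z$.

\begin{lem}\label{lem:ring}
Let $W$ be a polygonal Jordan domain with $\bar W\subset D$ and consecutive vertices $v_1,\dots,v_n$. Suppose that $u$ restricts to a $W^{1,2}$-curve of length $s_i$ on each edge $[v_i,v_{i+1}]$. Let $z_1,\dots,z_n\in Z$ satisfy $\sum_id(z_i,z_{i+1})\le l\le l_0$, and put
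\[
r_i=d(P(v_i),z_i),\qquad\Delta=24\sum_i(r_i^2+s_i^2).
\]
If $\Delta\le l_0^2$, then $\Area(u|_W)\le C(l^2+\Delta)$.
\end{lem}

\begin{proof}
Identify $\bar W$ with $\bar D$ by a biLipschitz map, so that the $v_i$ lie on $S^1$. The circle of radius $\frac12$ and the segments $[v_i/2,v_i]$ divide $\bar D$ into a central disc and $n$ quadrilaterals. We define a map from their boundaries to $X$. On $S^1$ it is $u|_{\partial W}$. On $[v_i/2,v_i]$ it is the $\bar u$-image of a constant speed geodesic from $z_i$ to $P(v_i)$. On the inner arc from $v_i/2$ to $v_{i+1}/2$ it is the $\bar u$-image of a constant speed geodesic from $z_i$ to $z_{i+1}$.

The boundary of each cell becomes a $W^{1,2}$-curve. For the central disc its length is at most $l$. Since $d(z_i,z_{i+1})\le r_i+s_i+r_{i+1}$, for the $i$-th quadrilateral its length is at most $2(r_i+s_i+r_{i+1})$. The squares of these $n$ numbers add up to at most $\Delta$, so none of the numbers exceeds $l_0$. Fill each cell by Lemma \ref{lem:fill}, glue the fillings by (S3), and apply \eqref{eq:min}.
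\end{proof}

The second lemma supplies the polygons. By a grid of mesh $h$ we mean a translate of $(h\mathbb Z\times\R)\cup(\R\times h\mathbb Z)$.

\begin{lem}\label{lem:poly}
Let $G$ be a grid of mesh $h<\frac13$. Let $\gamma\colon S^1\to\bar D$ have non-zero winding number about a point $a$ at distance more than $6h$ from its image. Then there are a simple closed edge path in $G\cap D$ which encloses $a$, with consecutive grid vertices $v_1,\dots,v_n$, and cyclically ordered points $t_1,\dots,t_n\in S^1$ such that $|v_i-\gamma(t_i)|\le6h$.
\end{lem}

\begin{proof}
Set $\tilde\gamma=(1-3h)\gamma$. Divide $S^1$ into arcs whose images under $\tilde\gamma$ have diameter less than $h/2$. Send each division point $t$ to a vertex of $G$ nearest to $\tilde\gamma(t)$. Consecutive vertices differ by at most $h$ in each coordinate, so we can join them by at most two edges. We obtain a closed edge path $\sigma\colon S^1\to G$ with
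\[
|\sigma-\tilde\gamma|\le\sqrt2\,h+\tfrac1{\sqrt2}\,h+\tfrac12\,h<3h.
\]
Thus $\sigma$ lies in $D$ and $|\sigma-\gamma|<6h$. In particular, $\sigma$ has the same winding number about $a$ as $\gamma$.

List the vertices of $\sigma$ in cyclic order, each with a time at which that visit occurs. If a vertex appears twice, the path splits there into two closed edge paths with shorter lists. Their winding numbers add up to that of the original path, so we can keep one whose winding number is non-zero. This preserves the cyclic order of the remaining times. After finitely many steps the path is simple.
\end{proof}

\subsection{The isoperimetric inequality}

\begin{prop}\label{prop:isop}
Let $T\subset Z$ be a Jordan curve of length $l\le l_0$, and let $\Omega$ be the open disc enclosed by $T$. Then $\mu_Z(\Omega)\le Cl^2$.
\end{prop}

\begin{proof}
It suffices to bound $\mu_Z(A)$ for closed topological discs $A\subset\Omega$, since these exhaust $\Omega$. The compact sets $F=P^{-1}(A)$ and $K=P^{-1}(T)$ are disjoint. The set $F$ is connected and lies in $D$. From $\hm^2(T)=0$, \eqref{eq:area} and \eqref{eq:qc} we get $E(K)=0$.

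Let $U_h\subset\R^2$ be the closed $40h$-neighborhood of $K$. Then $E(U_h)\to0$ as $h\to0$. We consider only $h<\frac13$ so small that $U_h$ misses $F$.

\emph{Choice of the grid.} Shift a grid of mesh $h$ by $(b,b)$, where $0\le b<h$. By Fubini's theorem, the average over $b$ of the integral of $g^2$ along the part of the grid in $U_h$ is $2E(U_h)/h$. So we can choose a grid $G$ with
\begin{equation}\label{eq:grid}
h\int_{G\cap U_h}g^2\,d\hm^1\le2E(U_h),
\end{equation}
such that on each edge $e\subset D$ of $G$ the map $u$ is a $W^{1,2}$-curve of length at most $\int_eg$.

\emph{Choice of the polygon.} By Proposition \ref{prop:disc} and compactness, there is a homeomorphism $\varphi\colon\bar D\to Z$ so close to $P$ that
\[
\max_{\bar D}d(\varphi,P)\le h^2,\qquad\varphi(F)\subset\Omega,
\]
and such that $\varphi^{-1}(T)$ lies in the $h$-neighborhood of $K$. Fix a homeomorphism $c\colon S^1\to T$. The Jordan curve $\gamma=\varphi^{-1}\circ c$ encloses $\varphi^{-1}(\Omega)\supset F$.

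Apply Lemma \ref{lem:poly} to $G$, $\gamma$ and a point $a\in F$. The resulting polygon bounds a domain $W\ni a$ with $\bar W\subset D$. Its vertices are within $7h$ of $K$, so $\partial W\subset U_h$. Since $F$ is connected and misses $U_h$, we have $F\subset W$. The points $z_i=c(t_i)$ lie on $T$ in cyclic order, so $\sum_id(z_i,z_{i+1})\le l$.

\emph{The error term.} Let $s_i$, $r_i$ and $\Delta$ be as in Lemma \ref{lem:ring}. The edges of $\partial W$ are distinct, so the Cauchy--Schwarz inequality and \eqref{eq:grid} give
\[
\sum_is_i^2\le2E(U_h).
\]
Let $B_i\subset U_h$ be the closed ball of radius $30h$ around $v_i$. Since $z_i=\varphi(\gamma(t_i))$, Proposition \ref{prop:osc} gives
\[
r_i\le d_u(v_i,\gamma(t_i))+h^2\le2M\sqrt{E(B_i)}+\lambda(B_i)+h^2 .
\]
The $v_i$ are distinct grid vertices in $D$. Hence $n\le9h^{-2}$, and no point lies in more than $N=61^2$ of the balls $B_i$. Consequently,
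\[
\sum_ir_i^2\le3\Big(4M^2N\,E(U_h)+N\,\ell(\Gamma)\max_i\lambda(B_i)+9h^2\Big).
\]
As $\lambda$ has no atoms, we conclude that $\Delta\to0$ for $h\to0$. For small $h$, formula \eqref{eq:area} and Lemma \ref{lem:ring} now yield
\[
\mu_Z(A)=\Area(u|_F)\le\Area(u|_W)\le C(l^2+\Delta).
\]
Letting $h\to0$ finishes the proof.
\end{proof}

\begin{rmrk}
The same argument proves \cite[Proposition 1.8]{LW18}: if $\gamma$ is a Jordan curve in $\bar D$ with Jordan domain $O$ and $l=\ell(u\circ\gamma)\le l_0$, then $\Area(u|_O)\le Cl^2$. Take $K=\gamma(S^1)$ and $c=P\circ\gamma$, and let $F$ be a closed topological disc in $O$. The homeomorphism $\varphi$ is not needed.
\end{rmrk}

\section{Completing the proofs}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Lemma \ref{lem:mono} with Propositions \ref{prop:area}, \ref{prop:disc} and \ref{prop:isop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P}]
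By Lemma \ref{lem:mono} and Propositions \ref{prop:area} and \ref{prop:disc}, only the last sentence remains. Here we follow the classical argument, as in \cite[Section 8]{LW17}.

Set $q=q(\mu)$. By \cite[Lemmas 3.2 and 4.1]{LW17b}, the factor $2$ in \eqref{eq:qc} can be replaced by $1/q$. Choose $R_0>0$ such that all balls of radius $R_0$ have energy at most $Cl_0^2/q$. Let $x\in D$ and $R=\min\{R_0,1-|x|\}$. Both cases in the proof of Lemma \ref{lem:pot} then give
\begin{equation}\label{eq:sharp}
e(r)\le\frac Cq\,L(r)^2\qquad\text{for almost all }r<R.
\end{equation}
With $\alpha=q/(4\pi C)$, this and \eqref{eq:cs} imply $2\alpha e\le re'$. Hence $e(r)\le(r/R)^{2\alpha}E(D)$, and Proposition \ref{prop:osc} shows that $P$ is locally $\alpha$-H\"older.

For $2\rho<R$, take square roots in \eqref{eq:sharp} and integrate over $r\in[\rho,2\rho]$. Since $q\ge\frac12$, we obtain
\[
\Big(\rho^{-2}\int_{B(x,\rho)}g^2\Big)^{1/2}\le\sqrt{2C}\;\rho^{-2}\int_{B(x,2\rho)}g .
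\]
By the local form of Gehring's lemma \cite[Chapter V]{Gia83}, such a reverse H\"older inequality on all small balls implies $g\in L^p_{\rm loc}(D)$, with $p>2$ depending only on its constant. As $g_P=g$, we get $P\in W^{1,p}_{\rm loc}(D,Z)$.
\end{proof}

\end{document}
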